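\documentclass[12pt,fleqn]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{The least likely gap of a given length\\ in one-dimensional repulsive gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, at every temperature, intervals uniquely minimise the gap probability of the one-dimensional Coulomb gas among Borel sets of given measure. The same inequality holds for renewal processes with increasing failure rate. At zero temperature we treat all convex interactions: among closed subsets of the circle of given measure, the arc has the largest minimal $n$-point energy, for every $n$.
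\end{abstract}

\section{Introduction}

Let $X$ be a stationary point process on $\R$. For a Borel set $A$, let $N(A)$ be the number of points in $A$, let $|A|$ be its Lebesgue measure, and set
\[
P(A)=\PP(N(A)=0),\qquad Q(a)=P((0,a]).
\]
For the Poisson process, the gap probability $P(A)$ depends only on $|A|$. If the points repel each other, one expects a single long gap to be less likely than several gaps of the same total length:
\begin{equation}\label{iso}
P(A)\ge Q(|A|).
\end{equation}
Our subject is this inequality, with no error term and no restriction on $A$, and its analogue at zero temperature.

Extremal problems of this type are classical in potential theory. By a theorem of Beurling, the arc has the least logarithmic capacity among closed subsets of the circle of given length, see \cite[Ch.~2]{Ahlfors}. On the line, the corresponding statement for Riesz capacities follows by sliding the pieces of the set together, since this shortens all distances, see \cite{CL}. On the circle, closing one gap widens another, and that argument fails.

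In Fourier analysis, Donoho and Stark \cite{DS} conjectured in 1989 that intervals maximise the top eigenvalue of the sine kernel among sets of given measure. Abreu and Speckbacher \cite{AS} proved this in 2026, and Gorbachev and Tikhonov \cite{GT} extended the result for polynomials on the circle to all $L^p$ norms. These theorems concern one extremal function. A gap probability is instead a sum over all ways of distributing the particles between the gaps, and we have not found \eqref{iso} in the literature for any of the gases below.

Our main example is the one-dimensional Coulomb gas, or jellium. It consists of unit charges with pair potential $-|x|$ in a neutralising background of density one, at inverse temperature $\beta>0$. For $n$ charges $X_1<\dots<X_n$ in $[\frac12,n+\frac12]$, the energy equals $\sum_j(X_j-j)^2$ up to a constant. Kunz \cite{Kunz} found the thermodynamic limit, which can be described as follows. Put $g(u)=e^{-\beta u^2}$, and let $\varphi>0$, $\lambda>0$ solve
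\begin{equation}\label{eig}
\lambda\varphi(u)=\int_{u-1}^\infty g(v)\varphi(v)\,dv,\qquad \varphi(-\infty)=1.
\end{equation}
(We construct them in Section \ref{seceig}.) Let $(u_j)_{j\in\Z}$ be the stationary Markov chain for which $(u_i,\dots,u_j)$ has the density
\begin{equation}\label{chain}
c\,\lambda^{i-j}\varphi(-u_i)\varphi(u_j)\prod_{k=i}^j g(u_k)\prod_{k=i}^{j-1}\one\{u_{k+1}>u_k-1\},
\end{equation}
where $c$ is a normalising constant. These densities are consistent by \eqref{eig}. The charges are located at
\begin{equation}\label{points}
X_j=j+\theta+u_j,\qquad j\in\Z.
\end{equation}
Each fixed $\theta$ gives a crystalline state, at every temperature \cite{Kunz,BL,AM}; see the survey \cite{Lewin}. We consider the translation invariant state, in which $\theta$ is uniform on $[0,1)$ and independent of the chain. We take \eqref{chain} and \eqref{points} as its definition.

Our first result solves the extremal problem for this gas.

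\begin{theorem}\label{thmC}
For the Coulomb gas with any $\beta>0$, and any Borel set $A$ with $0<|A|=a<\infty$,
\begin{equation}\label{mainC}
P(A)\ \ge\ Q(a)=\frac{(\varphi*\varphi)(1+a)}{(\varphi*\varphi)(1)},
\end{equation}
where $*$ denotes convolution on $\R$. Equality holds if and only if $A$ is an interval up to a null set.
\end{theorem}

At the other extreme of range are gases in which only nearest neighbours interact. These are renewal processes.

\begin{theorem}\label{thmR}
Let $X$ be a stationary renewal process with spacing $T>0$. Suppose that $\overline F(x)=\PP(T>x)$ is log-concave, that is, $T$ has increasing failure rate. Then, for any Borel set $A$ with $|A|=a<\infty$,
\[
P(A)\ \ge\ Q(a)=\frac{1}{\EE T}\int_a^\infty \overline F(x)\,dx .
\]
\end{theorem}

\begin{remark}\rm
Theorem \ref{thmR} applies whenever the spacing density is log-concave, and so to every convex nearest-neighbour potential. Examples are hard rods and the short-range plasma model of intermediate spectral statistics \cite{BGS}, whose spacing density is proportional to $x^\beta e^{-(\beta+1)x}$.

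The hypothesis cannot simply be dropped. If $T$ is a mixture of two different exponential laws, then $Q$ is strictly log-convex, so $Q(a)^2<Q(2a)$. Two distant intervals of length $a$ then violate \eqref{iso}.
\end{remark}

At zero temperature, a gap probability is replaced by a minimal energy, and here we can treat all convex interactions. Let $\T=\R/\Z$, and let $V:[0,1]\to(-\infty,+\infty]$ be convex with $V(1-t)=V(t)$. We regard $V$ as a function on $\T$. For a closed set $E\subset\T$, put
\[
\mathcal E_n(E)=\inf_{z_1,\dots,z_n\in E}\ \sum_{i<j}V(z_j-z_i).
\]

\begin{theorem}\label{thmE}
Let $E\subset\T$ be closed, $0<|E|<1$, and let $E^*$ be a closed arc with $|E^*|=|E|$. Then for every $n\ge2$ and every $V$ as above,
\[
\mathcal E_n(E)\le \mathcal E_n(E^*).
\]
Moreover, given any $n$ points in $E^*$, there are $n$ points in $E$ whose energy is no larger for all such $V$ simultaneously.
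\end{theorem}

\begin{remark}\rm
Theorem \ref{thmE} covers the Riesz potentials $s^{-1}(2\sin\pi t)^{-s}$ for $s\ge-1$, $s\ne0$, the potential $-\log(2\sin \pi t)$, and all convex nonincreasing functions of the geodesic distance. In the logarithmic case it says that the arc has the least $n$-th diameter, and Beurling's theorem follows as $n\to\infty$. To our recollection this special case is due to Dubinin, by symmetrisation methods of the kind described in \cite{Dubinin}, and we do not claim it as new.

Our methods do not reach the log-gas, or the other long-range Riesz gases, at positive temperature. We make no claim about \eqref{iso} for them.
\end{remark}

To prove Theorems \ref{thmC} and \ref{thmR} we do not move the gaps. We read the set $A$ from left to right and follow the gap probability conditioned on one real variable. For the Coulomb gas this variable is the electric field.

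Let $X$ be a simple point process of finite intensity $\rho$, and let $(\xi_t)_{t\in\R}$ be a real process, jointly stationary with $X$. We call $\xi$ a \emph{log-concave state} for $X$ if the following conditions hold for all $t\in\R$ and $u\ge0$.

\medskip
\noindent(a) Given $\xi_t$, the past $\big(X\cap(-\infty,t],(\xi_s)_{s\le t}\big)$ and the future $\big(X\cap(t,\infty),(\xi_s)_{s\ge t}\big)$ are independent.

\noindent(b) If $N((t,t+u])=0$, then $\xi_{t+u}=\xi_t+u$.

\noindent(c) For some fixed log-concave functions $L,R\ge0$, with $L$ nondecreasing and $R$ nonincreasing,
\[
\PP\big(\xi_t\in dx,\ N((t,t+u])=0\big)=L(x)R(x+u)\,dx .
\]

Thus $\xi_t$ has the law $\pi(dx)=L(x)R(x)\,dx$ on the interval $J=\{LR>0\}$. For $x\in J$ set
\[
S_u(x)=\frac{R(x+u)}{R(x)},\qquad r_u(x)=\frac{L(x-u)}{L(x)}.
\]
By (b) and (c), these are the probabilities, given $\xi_t=x$, of no points in $(t,t+u]$ and in $(t-u,t]$, respectively. By log-concavity, $S_u$ is nonincreasing and $r_u$ is nondecreasing. For a Borel set $A$, let
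\[
h_{A,t}(x)=\PP\big(N(A\cap(-\infty,t])=0\ \big|\ \xi_t=x\big).
\]
For measurable $h,f:J\to[0,1]$, write $h\succeq f$ if
\begin{equation}\label{order}
\int\min(h,\tau)\,d\pi\ \ge\ \int\min(f,\tau)\,d\pi\qquad\text{for all }\tau\ge0.
\end{equation}
In Section \ref{secjoin} we prove

\begin{lemma}[Joining the gaps]\label{lemjoin}
Let $X$ have a log-concave state, and let $a=|A\cap(-\infty,t]|<\infty$. Then $h_{A,t}\succeq r_a$. In particular, \eqref{iso} holds for all Borel sets of finite measure.
\end{lemma}

The relation \eqref{order} is a form of the majorisation of Hardy, Littlewood and P\'olya \cite{HLP}. The idea of carrying such a relation along an evolution is familiar from parabolic symmetrisation \cite{Bandle}, and the inequality used in one step is of the type considered by Fan and Lorentz \cite{FL}.

In Section \ref{secC} we verify (a)--(c) for the Coulomb gas and determine the cases of equality. Section \ref{secR} treats renewal processes. Section \ref{secE} is independent of the others. There we prove Theorem \ref{thmE} by showing that one gap can be traded for any collection of gaps of the same total length, by averaging relabelled copies of a configuration.

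\section{Joining the gaps: Proof of Lemma \ref{lemjoin}}\label{secjoin}

We examine how $h_{A,t}$ changes when $t$ crosses an interval outside $A$, and when it crosses an interval inside $A$.

\subsection{An interval outside $A$}

\begin{prop}\label{propfree}
If $A\cap(t,t+u]=\emptyset$, then $h_{A,t+u}\succeq h_{A,t}$.
\end{prop}

\begin{proof}
The event $\{N(A\cap(-\infty,t+u])=0\}$ belongs to the past at $t$. By (a), its conditional probability given $(\xi_t,\xi_{t+u})$ is $h_{A,t}(\xi_t)$. Hence
\begin{equation}\label{condexp}
h_{A,t+u}(\xi_{t+u})=\EE\big[h_{A,t}(\xi_t)\mid\xi_{t+u}\big].
\end{equation}
Both $\xi_t$ and $\xi_{t+u}$ have the law $\pi$. The claim is now Jensen's inequality for the concave function $\min(\cdot,\tau)$.
\end{proof}

\subsection{An interval inside $A$}

Extend functions on $J$ by zero, and define
\[
(T_uh)(y)=h(y-u)\,r_u(y),\qquad y\in J.
\]
Then $T_ur_a=r_{a+u}$. Suppose that $(t,t+u]\subset A$. By (a)--(c), for bounded measurable $\psi$,
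\begin{align*}
\EE\big[\psi(\xi_{t+u});\,N(A\cap(-\infty,t+u])=0\big]
&=\int\psi(x+u)\,h_{A,t}(x)L(x)R(x+u)\,dx\\
&=\int\psi\;T_uh_{A,t}\,d\pi .
\end{align*}
Therefore
\begin{equation}\label{kill}
h_{A,t+u}=T_uh_{A,t}.
\end{equation}

\begin{prop}\label{propkill}
If $f$ is nondecreasing and $h\succeq f$, then $T_uh\succeq T_uf$.
\end{prop}

\begin{proof}
Fix $\tau>0$ and put $q(x)=L(x+u)/L(x)$. This function is nonincreasing on $J$, since $L$ is log-concave. The substitution $y=x+u$ gives
\begin{align*}
\int\min(T_uh,\tau)\,d\pi
&=\int\min\big(h(x)L(x),\,\tau L(x+u)\big)R(x+u)\,dx\\
&=\int S_u\,\min(h,\tau q)\,d\pi .
\end{align*}
Let $D_{s,v}=\{x\in J: S_u(x)>s,\ \tau q(x)>v\}$. Writing each of the two factors as an integral over its level sets, we obtain
\begin{equation}\label{layer}
\int\min(T_uh,\tau)\,d\pi=\int_0^1\!\!\int_0^1\pi\big(D_{s,v}\cap\{h>v\}\big)\,dv\,ds .
\end{equation}
The same formula holds for $f$.

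Set $m_h(v)=\pi(h\le v)$. Clearly,
\begin{equation}\label{frechet}
\pi\big(D_{s,v}\cap\{h>v\}\big)\ \ge\ \big(\pi(D_{s,v})-m_h(v)\big)_+ .
\end{equation}
Since $S_u$ and $q$ are nonincreasing, $D_{s,v}$ is an initial segment of $J$. So is $\{f\le v\}$. These two sets are therefore nested, and \eqref{frechet} is an equality when $h$ is replaced by $f$.

Fix $s$. The function $v\mapsto\pi(D_{s,v})-m_f(v)$ is nonincreasing. Hence there is $v_0\in[0,1]$ such that it is positive for $0\le v<v_0$ and nonpositive for $v>v_0$. Furthermore,
\[
\int_0^{v_0}m_h(v)\,dv=v_0-\int\min(h,v_0)\,d\pi\ \le\ \int_0^{v_0}m_f(v)\,dv,
\]
because $h\succeq f$. It follows that
\begin{align*}
\int_0^1\pi\big(D_{s,v}\cap\{h>v\}\big)\,dv
&\ge\int_0^{v_0}\big(\pi(D_{s,v})-m_h(v)\big)\,dv\\
&\ge\int_0^{v_0}\big(\pi(D_{s,v})-m_f(v)\big)\,dv\\
&=\int_0^1\pi\big(D_{s,v}\cap\{f>v\}\big)\,dv .
\end{align*}
We integrate over $s$ and apply \eqref{layer}.
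\end{proof}

\subsection{Arbitrary sets}

First let $A$ be a finite union of bounded intervals of the form $(b,b']$. To the left of $A$ we have $h_{A,t}=1=r_0$. Now increase $t$. By Proposition \ref{propfree}, the relation $h_{A,t}\succeq r_a$ persists across an interval outside $A$. By \eqref{kill} and Proposition \ref{propkill} with $f=r_a$, an interval of length $u$ inside $A$ turns it into $h_{A,t+u}\succeq r_{a+u}$. This proves the first assertion for such sets. Taking $t$ to the right of $A$ and $\tau=1$, we get
\[
P(A)=\int h_{A,t}\,d\pi\ \ge\ \int r_{|A|}\,d\pi=Q(|A|).
\]

For any Borel sets $A$ and $A'$, we have $\PP(N(A\triangle A')>0)\le\rho|A\triangle A'|$. Hence
\begin{equation}\label{lip}
\|h_{A,t}-h_{A',t}\|_{L^1(\pi)}\le\rho|A\triangle A'|,\qquad
\|r_a-r_{a'}\|_{L^1(\pi)}\le\rho|a-a'|,
\end{equation}
and likewise $|P(A)-P(A')|\le\rho|A\triangle A'|$. Every set of finite measure can be approximated in measure by finite unions of bounded intervals. Both assertions pass to the limit, and the lemma is proved.

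\section{The Coulomb gas. Proof of Theorem \ref{thmC}}\label{secC}

\subsection{The eigenfunction}\label{seceig}

The existence of $\varphi$ is due to Kunz \cite{Kunz}, and log-concavity was first used for this gas by Brascamp and Lieb \cite{BL}. We give a direct proof of the properties we need.

\begin{prop}\label{propphi}
Equation \eqref{eig} has a solution with $\lambda>0$ and with $\varphi$ positive, continuous, strictly decreasing and strictly log-concave.
\end{prop}

\begin{proof}
Write $(Kf)(u)=\int_{u-1}^\infty gf\,dv$. Suppose that $f$ is positive, bounded and log-concave. Then $\psi=gf$ is strictly log-concave, so
\[
-\frac{(Kf)(u)}{(Kf)'(u)}=\int_0^\infty\frac{\psi(u-1+v)}{\psi(u-1)}\,dv
\]
is strictly decreasing in $u$. Thus $Kf$ is strictly log-concave.

Let $f_0=1$, $\lambda_n=\int_\R gf_n$ and $f_{n+1}=Kf_n/\lambda_n$. Each $f_n$ is positive, nonincreasing and log-concave, and $f_n(-\infty)=1$. We claim that $f_{n+1}/f_n$ is nonincreasing. This is clear for $n=0$. For the induction step, $(Kf_{n+1}/Kf_n)(u)$ is the mean of $f_{n+1}/f_n$ over $(u-1,\infty)$ with weight $gf_n$, and such a mean of a nonincreasing function is nonincreasing in $u$.

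The ratio $f_{n+1}/f_n$ tends to $1$ at $-\infty$, so $f_{n+1}\le f_n$. Thus $f_n$ decreases to a log-concave function $\varphi$, and $\lambda_n$ decreases to $\lambda=\int g\varphi$. Restricting all integrations to $(0,1)$, we find
\[
\lambda_0\cdots\lambda_{n-1}=(K^n1)(-\infty)\ge\Big(\int_0^1g\Big)^n,
\]
so $\lambda>0$. By dominated convergence, $K\varphi=\lambda\varphi$. Hence $\varphi$ is continuous and $\varphi(-\infty)=1$. If $\varphi>0$ on $(-\infty,b)$, the equation gives $\varphi>0$ on $(-\infty,b+1)$. So $\varphi>0$ everywhere. The remaining properties follow from $\varphi=K\varphi/\lambda$ and the first paragraph.
\end{proof}

\subsection{The electric field}

Given $t$, let $j$ be the index with $X_j\le t<X_{j+1}$, and set
\[
\xi_t=t-\theta-j-\tfrac12 .
\]
Up to a constant factor this is the electric field, which Aizenman and Martin \cite{AM} used to describe the Gibbs states. The pair $(X,\xi)$ is stationary, $X$ has intensity $1$, and
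\begin{equation}\label{gauss}
\xi_t=\xi_s+(t-s)-N((s,t]),\qquad s\le t.
\end{equation}
In particular, (b) holds.

For fixed $t$, the map $(\theta,j)\mapsto x=t-\theta-j-\frac12$ is a measure-preserving bijection of $[0,1)\times\Z$ onto $\R$. The condition $X_j\le t<X_{j+1}$ reads
\begin{equation}\label{cell}
u_j\le x+\tfrac12,\qquad u_{j+1}>x-\tfrac12 .
\end{equation}
These inequalities imply $u_{j+1}>u_j-1$. The corresponding indicator is the only factor in \eqref{chain} that links the variables $(u_k)_{k\le j}$ to the variables $(u_k)_{k>j}$. Hence the two families are independent given $\xi_t=x$. By \eqref{points} and \eqref{gauss}, the past is a function of $x$ and the first family, and the future is a function of $x$ and the second. This proves (a).

There are no points in $(t,t+u]$ exactly when $u_{j+1}>x+u-\frac12$. By \eqref{chain}, the evenness of $g$, and \eqref{eig}, the density in (c) is therefore
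\[
\frac c\lambda\int_{-\infty}^{x+1/2}g(v)\varphi(-v)\,dv\int_{x+u-1/2}^\infty g(v)\varphi(v)\,dv
=c\lambda\,\varphi(\tfrac12-x)\,\varphi(\tfrac12+x+u).
\]
By Proposition \ref{propphi}, condition (c) holds with
\[
L(x)=c\lambda\,\varphi(\tfrac12-x),\qquad R(x)=\varphi(\tfrac12+x),\qquad J=\R .
\]
Integration in $x$ gives $Q(a)=c\lambda\,(\varphi*\varphi)(1+a)$. Since $Q(0)=1$, Lemma \ref{lemjoin} now yields \eqref{mainC}.

\subsection{The case of equality}

Call a Borel set $A$ of finite measure \emph{extremal} if $P(A)=Q(|A|)$. Intervals are extremal by stationarity, and null sets do not affect $P$. We prove the converse.

\begin{prop}\label{propeq}
Let $A$ be extremal. Let $a=|A\cap(-\infty,t]|$, and suppose that $b=|A\cap(t,\infty)|>0$. Then $h_{A,t}$ and $r_a$ have the same distribution under $\pi$.
\end{prop}

\begin{proof}
Put $h=h_{A,t}$ and $k(x)=\PP(N(A\cap(t,\infty))=0\mid\xi_t=x)$. The densities \eqref{chain} are invariant under $u_j\mapsto-u_{-j}$. So the gas is invariant under reflection, which changes the sign of the field. Also $\pi$ is even and $r_b(-x)=S_b(x)$. Lemma \ref{lemjoin} and its mirror image thus give
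\[
h\succeq r_a,\qquad k\succeq S_b .
\]

For $f:\R\to[0,1]$, let $f^*$ be its nondecreasing rearrangement on $(0,1)$ with respect to $\pi$, and let $\Lambda_f(m)=\int_0^mf^*$. For $0<m<1$,
\[
\Lambda_f(m)=\max_{\tau\ge0}\Big(\int\min(f,\tau)\,d\pi-\tau(1-m)\Big),
\]
the maximum being attained at $\tau=f^*(m)$. So $f_1\succeq f_2$ implies $\Lambda_{f_1}\ge\Lambda_{f_2}$. Consider the symmetric expression
\[
B(f_1,f_2)=\int_0^1f_1^*(m)f_2^*(1-m)\,dm=\int_0^1\Lambda_{f_1}\big(\pi(f_2>v)\big)\,dv .
\]
By the second formula, it is monotone for $\succeq$ in each argument. Using (a) and the Hardy--Littlewood rearrangement inequality, we obtain
\[
P(A)=\int hk\,d\pi\ \ge\ B(h,k)\ \ge\ B(h,S_b)\ \ge\ B(r_a,S_b).
\]
As $r_a$ and $S_b$ are monotone in opposite directions, the last term equals $\int r_aS_b\,d\pi=Q(a+b)$. Since $A$ is extremal, all the inequalities are equalities.

In particular, $\Lambda_h=\Lambda_{r_a}$ at the point $\pi(S_b>v)$ for almost every $v$. By Proposition \ref{propphi}, $S_b$ is strictly decreasing. Hence $v\mapsto\pi(S_b>v)$ is continuous and takes all values in $(0,1)$. It follows that $\Lambda_h=\Lambda_{r_a}$ everywhere, and so $h^*=r_a^*$ almost everywhere.
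\end{proof}

Taking means in Proposition \ref{propeq}, we see that $A\cap(-\infty,t]$ is extremal whenever $A$ is. (For $b=0$ this is trivial.) By reflection, so is $A\cap(t,\infty)$. Hence the intersection of an extremal set with any bounded interval is extremal, and it suffices to treat bounded sets.

Suppose that $A$ is bounded and extremal, and is not an interval up to a null set. By Lebesgue's density theorem, there is a point $s$ at which $A$ has density zero and on both sides of which $A$ has positive measure. For small $\delta>0$ put
\[
t=s+\delta,\qquad a=|A\cap(-\infty,s]|>0,\qquad \varepsilon=|A\cap(s,t]|=o(\delta).
\]
Let $h=h_{A,s}$ and $\widetilde h=h_{A\cap(-\infty,s],\,t}$. Proposition \ref{propeq}, applied at $s$ and at $t$, gives
\[
\int h^2\,d\pi=\int r_a^2\,d\pi,\qquad \int h_{A,t}^2\,d\pi=\int r_{a+\varepsilon}^2\,d\pi .
\]
All these functions take values in $[0,1]$. So \eqref{condexp} and \eqref{lip} imply
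\begin{equation}\label{var}
\EE\,\mathrm{Var}\big(h(\xi_s)\mid\xi_t\big)=\int h^2\,d\pi-\int\widetilde h^2\,d\pi\ \le\ 4\varepsilon=o(\delta).
\end{equation}

We now bound the left side from below. Given $\xi_t=x+\delta$, we have $\xi_s=x+N((s,t])$ by \eqref{gauss}. Let $p_i(x)$ be the conditional probability that $N((s,t])=i$. The conditional variance is at least
\[
p_0(x)\,p_1(x)\,\big(h(x+1)-h(x)\big)^2 .
\]
Here $p_0(x)=r_\delta(x+\delta)\to1$ locally uniformly as $\delta\to0$. Arguing as at \eqref{cell}, now with three consecutive variables, we find
\[
\PP\big(\xi_s\in dy,\ N((s,t])=1\big)
=c\,\varphi(\tfrac12-y)\,\varphi(y+\delta-\tfrac12)\Big(\int_{y-1/2}^{y+\delta-1/2}g\Big)\,dy .
\]
Take $y=x+1$. It follows that on each compact set $C$ we have $p_1\ge\kappa_C\delta$ for small $\delta$, with $\kappa_C>0$. As the density of $\pi$ is positive and continuous, \eqref{var} forces
\[
\int_C\big(h(x+1)-h(x)\big)^2dx=0 .
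\]
Thus $h$ has period $1$ almost everywhere.

Finally, $A\subset(s-D,\infty)$ for some $D>0$, so $h\ge r_D$. Since $\varphi(-\infty)=1$, we have $r_D(x)\to1$ as $x\to+\infty$. By periodicity, $h=1$ almost everywhere. But $h$ has the distribution of $r_a$, and $r_a<1$ because $\varphi$ is strictly decreasing. This contradiction completes the proof of Theorem \ref{thmC}.

\section{Renewal processes. Proof of Theorem \ref{thmR}}\label{secR}

Log-concavity of $\overline F$ implies that $\EE T<\infty$. Let $\xi_t$ be the distance from $t$ to the last point of $X$ in $(-\infty,t]$. Condition (b) is immediate, and (a) follows from the independence of the spacings. The standard joint law of the age and the residual life in a stationary renewal process gives
\[
\PP\big(\xi_t\in dx,\ N((t,t+u])=0\big)=\frac{\one\{x\ge0\}}{\EE T}\,\overline F(x+u)\,dx .
\]
So (c) holds with $L=\one_{[0,\infty)}/\EE T$ and $R=\overline F$. Integration in $x$ gives the formula for $Q$, and Lemma \ref{lemjoin} gives the inequality.

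\section{Zero temperature. Proof of Theorem \ref{thmE}}\label{secE}

We represent $n$ points on $\T$ by a nondecreasing real sequence $x=(x_i)_{i\in\Z}$ with $x_{i+n}=x_i+1$, and call it a configuration.

\subsection{Averaging over relabellings}

\begin{lemma}\label{lemavg}
Let $x$ be a configuration, and let $A\subsetneq\T$ be open with $|A|\le x_1-x_0$. Then there are $\theta\in\R$ and $c_0,\dots,c_{n-1}\ge0$ with $\sum c_r=1$ such that the configuration
\begin{equation}\label{avg}
y_i=\theta+\sum_{r=0}^{n-1}c_r\,x_{i-r}
\end{equation}
has no point in $A$.
\end{lemma}

Each component of $A$ will receive its own relabelled copy of $x$, with weight proportional to its length. The difficulty is that each copy displaces the gaps opened by the others. We choose the labels by an extremal principle followed by a monotone iteration, in the spirit of Bang's lemma \cite{Bang} and Tarski's fixed point theorem \cite{Tarski}.

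\begin{proof}
First let $A$ consist of $m\ge1$ arcs $(b_l,b_l+a_l)$, where $b_l\in\R$ and $a_l>0$. Put $w_l=a_l/|A|$, so that
\begin{equation}\label{weights}
\sum_l w_l=1,\qquad w_l(x_1-x_0)\ge a_l .
\end{equation}
For $k\in\Z^m$ define
\[
z_i(k)=\sum_{j=1}^mw_j\,x_{i-k_j},\qquad \sigma_l(k)=z_{k_l+1}(k)-b_l-a_l .
\]
Explicitly,
\begin{equation}\label{sigma}
\sigma_l(k)=w_lx_1+\sum_{j\ne l}w_j\,x_{k_l-k_j+1}-b_l-a_l .
\end{equation}
Thus $\sigma_l$ is nondecreasing in $k_l$, is nonincreasing in each $k_j$ with $j\ne l$, and depends only on the differences of the coordinates of $k$. Let $e_l$ be the $l$-th unit vector. By \eqref{sigma} and \eqref{weights},
\begin{equation}\label{left}
z_{k_l}(k)-b_l=\sigma_l(k-e_l)+a_l-w_l(x_1-x_0)\ \le\ \sigma_l(k-e_l).
\end{equation}

Let $d(k)=\max_j k_j-\min_j k_j$. Apply \eqref{sigma} to an index $l$ for which $k_l$ is least. Since $x_i\to-\infty$ as $i\to-\infty$, we see that $\min_l\sigma_l(k)\to-\infty$ as $d(k)\to\infty$. Consequently
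\[
M=\max_{k\in\Z^m}\ \min_l\sigma_l(k)
\]
is attained, and $d$ is bounded on the set of maximisers.

Start from a maximiser $k$. As long as there is an index $l$ with $\sigma_l(k-e_l)>M$, replace $k$ by $k-e_l$. After such a step $\sigma_l>M$, and no other $\sigma_j$ has decreased. Hence the new vector is again a maximiser, and the set $\{j:\sigma_j(k)=M\}$ is nonempty and has not grown.

Suppose that the procedure never stops. Then some index $l_0$ stays in this set forever. The coordinate $k_{l_0}$ is never changed, since $\sigma_{l_0}(k-e_{l_0})\le\sigma_{l_0}(k)=M$. But $\sum_jk_j\to-\infty$, which contradicts the boundedness of $d$. So we arrive at a vector $k$ with
\[
\sigma_l(k-e_l)\le M\le\sigma_l(k),\qquad l=1,\dots,m.
\]
Set $y_i=z_i(k)-M$. By \eqref{left} and the definition of $\sigma_l$,
\[
y_{k_l}\le b_l,\qquad y_{k_l+1}\ge b_l+a_l,\qquad l=1,\dots,m.
\]
The sequence $y$ is nondecreasing, and its set of values has period $1$. It therefore avoids $A$. Reducing the $k_j$ modulo $n$ changes $y$ by a constant only, so $y$ has the form \eqref{avg}.

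If $A$ has infinitely many components, apply this to the first $m$ of them. The resulting parameters $(c_r)$ and $\theta$ modulo $1$ lie in a compact set. Any limit point as $m\to\infty$ gives a configuration that avoids every component, because the components are open.
\end{proof}

\subsection{Comparison of energies}

Take $n$ points in $E^*$. They leave a gap of length at least $1-|E|$, and we label them so that this gap is $(x_0,x_1)$. Lemma \ref{lemavg} with $A=\T\setminus E$ provides a configuration $y$ in $E$ of the form \eqref{avg}. Note that $y$ does not depend on $V$.

Since $V(1-t)=V(t)$, the energy of $x$ can be written as
\[
H(x)=\frac12\sum_{i=1}^n\sum_{p=1}^{n-1}V(x_{i+p}-x_i).
\]
This is a convex function of $x$. It is unchanged if a constant is added to all $x_i$, or if the labels are shifted. Therefore
\[
H(y)\le\sum_{r:\,c_r>0}c_r\,H\big((x_{i-r})_{i\in\Z}\big)=H(x).
\]
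This is the second assertion of Theorem \ref{thmE}. The first follows on taking the infimum over $x$.

\end{document}
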